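# Wild automorphisms without Hamel bases, and the endomorphism ring of the reals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Larson and Shelah constructed a model of ZF + DC with a discontinuous additive function on $\mathbb R$ and no Hamel basis. We construct a model with no Hamel basis and no transcendence basis in which $\mathbb C$ has discontinuous field automorphisms, $\mathbb R$ has nonzero derivations, and $\mathbb R$ is a direct sum of continuum many copies of itself. In a second family of models we determine all additive functions on $\mathbb R$. This shows that the first result is a strict strengthening, and it answers questions of Larson–Shelah and Larson–Zapletal. The models satisfy $\mathsf{DC}_\kappa$ for a prescribed $\kappa$, and no large cardinals are used.

## 1. Introduction

Vector spaces are over $\mathbb Q$ unless stated otherwise.

**Previous results.** Larson and Zapletal [LZ1] showed that a discontinuous additive function $\mathbb R\to\mathbb R$ yields a Vitali set. They asked whether it yields a Hamel basis, and whether it yields a discontinuous automorphism of the field $\mathbb C$.

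Larson and Shelah [LS] answered the first question with two models of ZF + DC.

- In the first, there is a discontinuous additive function, but no ground-model Polish vector space into which $\mathbb R$ embeds continuously has a basis.
- In the second, $\mathbb R$ is a direct sum of uncountably many subspaces, but not a direct sum of countable-dimensional subspaces.

To my knowledge these are the strongest previous results in this direction. Larson and Shelah ask whether a discontinuous additive function yields a nontrivial direct sum decomposition of $\mathbb R$. They also record Karagila's question whether the existence of discontinuous additive functions $h$ of the following types can be separated:

(i) injective but not surjective; (ii) bijective; (iii) with range $\mathbb Q$; (iv) with $h\circ h=\mathrm{id}$; (v) with fixed space of codimension 2.

**New results.** Fix a regular uncountable cardinal $\kappa$ of $L$. Each model below is an inner model of a generic extension of $L$ and has the same cardinals $\le\kappa$ as $L$. Taking $\kappa=\omega_1$, for example, gives consistency relative to ZF alone.

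**Theorem A.** *There is a model of $\mathsf{ZF}+\mathsf{DC}_\kappa$ in which all of the following hold.*

1. *Every isomorphism between well-orderable subfields of $\mathbb C$ extends to an automorphism of $\mathbb C$. In particular, $\mathbb C$ has discontinuous automorphisms.*
2. *Every derivation from a well-orderable subfield of $\mathbb C$ into $\mathbb C$ extends to a derivation of $\mathbb C$. In particular, $\mathbb R$ has nonzero derivations.*
3. *$(\mathbb R,+)$ is isomorphic to $\bigoplus_{r\in\mathbb R}\mathbb R$.*
4. *Every well-orderable subspace of $\mathbb R$ has a complement.*
5. *No vector space of cardinality at most $2^{\aleph_0}$ that contains an isomorphic copy of $\mathbb R$ has a basis.*
6. *$\mathbb R$ is not a direct sum of well-orderable subspaces.*
7. *Neither $\mathbb R$ nor $\mathbb C$ has a transcendence basis over $\mathbb Q$.*

Items 3, 5 and 6 already contain both consistency results of [LS].

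Write $*$ for the coproduct (free product) of unital associative $\mathbb Q$-algebras.

**Theorem B.** *Let $\Lambda$ be a nonzero countable $\mathbb Q$-algebra in $L$. There is a model $W_\Lambda$ of $\mathsf{ZF}+\mathsf{DC}_\kappa$ in which*
$$\operatorname{End}(\mathbb R,+)\cong\mathbb R*\Lambda,$$
*with the factor $\mathbb R$ acting by multiplication. In $W_\Lambda$, every injective endomorphism has a left inverse in this ring, and no nonzero endomorphism has well-orderable range.*

**Corollary C.**

1. *In $W_{\mathbb Q[t]}$ there is a discontinuous additive function. However, $\mathbb R$ is not a direct sum of two nonzero subspaces, every injective additive function $\mathbb R\to\mathbb R$ is continuous, $\mathbb C$ has exactly two automorphisms, and $\mathbb R$ has no nonzero derivation.*
2. *Over ZF + DC, the existence of a discontinuous additive function implies none of the types (i)–(v). Type (ii) implies none of the other four. Types (i), (ii) and (iv) together imply neither (iii) nor (v).*

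Thus the decomposition question of [LS] and the automorphism question of [LZ1] both have negative answers, and Karagila's question has a partial answer. Moreover, none of items 1–4 of Theorem A follows from the existence of a discontinuous additive function. The other questions of [LS] are not settled here.

**Method and credit.** The use of three Cohen reals $x,y,x+y$, and the argument for Lemma 2.1, come from [LS]. Lemma 4.1 is the basic balance argument of [LZ2]. As in [HS, LS], it is carried out over a Cohen extension.

The main new ingredient is a description of all *algebraic* relations among the complex numbers of $M[x]$, $M[y]$ and $M[x+y]$. They come from one-parameter subgroups of commutative algebraic groups, and these can be twisted by arbitrary automorphisms and derivations. This rests on Proposition 2.2, a Baire category relative of Weierstrass's theory of addition theorems (see [BVO] for the analytic theory).

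## 2. Two functional equations

This section is in ZFC. "Almost all" and "a.e." refer to Baire category. We use the Kuratowski–Ulam theorem freely.

**Lemma 2.1.** *Let $X=\mathbb R^J$ with $J$ countable, let $U,U'\subseteq X$ be nonempty convex open sets, and let $H$ be a Polish abelian group. Suppose $f,g,h:X\to H$ are Borel and $f(x)+g(y)=h(x+y)$ a.e. on $U\times U'$. Then there are a continuous homomorphism $\varphi:X\to H$ and $b,b'\in H$ such that $f=\varphi+b$ a.e. on $U$ and $g=\varphi+b'$ a.e. on $U'$.*

*Proof.* Fix $x_0\in U$ and $y_0\in U'$. Choose a convex symmetric open $B\ni0$ with $x_0+4B\subseteq U$ and $y_0+4B\subseteq U'$. For each $d\in2B$,
$$f(x+d)-f(x)=g(y+d)-g(y)\quad\text{a.e. on }(x_0+2B)\times(y_0+2B).$$
So both sides are a.e. equal to a constant $\varphi(d)$, and $\varphi(d+e)=\varphi(d)+\varphi(e)$ for $d,e\in B$.

The restriction of $f$ to some comeager set $C$ is continuous. Given $d_n\to0$, choose $x\in C$ with $x+d_n\in C$ and $f(x+d_n)-f(x)=\varphi(d_n)$ for all $n$. Then $\varphi(d_n)\to0$. Hence the formula $\varphi(x)=n\varphi(x/n)$, for large $n$, extends $\varphi$ to a continuous homomorphism on $X$.

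By Kuratowski–Ulam, $f-\varphi$ is a.e. constant on $x_0+B$ and $g-\varphi$ is a.e. constant on $y_0+B$. Either property determines $\varphi$, so $\varphi$ depends on neither $x_0$ nor $y_0$. By connectedness, neither do the constants. ∎

A *dense pair* $(G,v)$ consists of a connected commutative complex algebraic group $G$ and a vector $v\in\operatorname{Lie}G$ that lies in the Lie algebra of no proper algebraic subgroup. Equivalently, $\exp(\mathbb Rv)$ is Zariski dense in $G$. Let $\mathcal A$ be the set of meromorphic functions
$$z\mapsto f(\exp zv),\qquad (G,v)\text{ a dense pair},\quad f\in\mathbb C(G).$$

Two dense pairs $(G,v)$ and $(G',v')$ have a *common cover*: the smallest algebraic subgroup of $G\times G'$ whose Lie algebra contains $(v,v')$. It forms a dense pair with $(v,v')$ and projects onto both groups. Hence $\mathcal A$ is a field. It is closed under translations.

We use Weil's group chunk theorem [W]:

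> Let $Y$ be an irreducible complex variety and $m:Y\times Y\dashrightarrow Y$ an associative rational map. If $(a,b)\mapsto(m(a,b),b)$ and $(a,b)\mapsto(a,m(a,b))$ are birational, then there is a birational map from $Y$ to a connected algebraic group that carries $m$ to the group law.

**Proposition 2.2.** *Let $t$ be a Borel function $\mathbb R\to\mathbb C$, let $r,s$ be finite tuples of such functions, and let $P,Q$ be complex polynomials. Let $I,J$ be nonempty open intervals. Suppose that, a.e. on $I\times J$,*
$$Q(r(x),s(y))\ne0\quad\text{and}\quad t(x+y)=\frac{P(r(x),s(y))}{Q(r(x),s(y))}.$$
*Then $t$ agrees a.e. with a member of $\mathcal A$ on some nonempty open subinterval of $I+J$.*

*Proof.* **Step 1: normalization.** Translating the variables and shrinking, assume $I=J$. Replacing both tuples by their concatenation, assume $r=s$.

For each subinterval consider the ideal of polynomials that vanish on $r$ a.e. there. By the Hilbert basis theorem we may shrink $I$ so that further shrinking does not enlarge this ideal. Then each polynomial in $r$ is either zero a.e. on $I$ or nonzero a.e. on $I$. So the ideal is prime and defines an irreducible affine variety $Y$. The field $F=\mathbb C(Y)$ is identified with the field $\mathbb C(r)$ of functions on $I$ modulo meager sets.

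The map $r$ is *generic* in $Y$, meaning that it avoids each proper subvariety a.e. In particular, nonmeager sets have Zariski dense images. By Kuratowski–Ulam, $(r(x),r(y))$ is generic in $Y^2$, and similarly for more variables. After another translation, $I=(-\delta,\delta)$ and
$$t(x+y)=\rho(r(x),r(y))\quad\text{a.e. on }I^2,$$
where $\rho\in\operatorname{Frac}(F\otimes_{\mathbb C}F)$. By genericity, $\rho$ is symmetric.

Regard $\rho$ as a rational function of the second variable with coefficients in $F$. It has a smallest field of definition $E$ containing $\mathbb C$, namely that of its graph. Thus $E\subseteq F$ is least with $\rho\in\operatorname{Frac}(E\otimes F)$. By symmetry and linear disjointness,
$$\rho\in\operatorname{Frac}(E\otimes F)\cap\operatorname{Frac}(F\otimes E)=\operatorname{Frac}(E\otimes E).$$
As a subfield of $F$, the field $E$ is finitely generated over $\mathbb C$. Replacing $r$ by generators of $E$, we may assume $E=F$.

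**Step 2: translates of $t$ generate $F$.** Write $\rho=P/Q$ anew, with $P,Q\in F\otimes\mathbb C[Y]$, and put $t_d(x)=t(x+d)$. There is a comeager $\Delta\subseteq I$ such that, for $d\in\Delta$, we have $r(d)\in Y$, $Q(r(d))\ne0$ and
$$t_d=P(r(d))/Q(r(d))\in F.$$

We claim that for every nonmeager $\Delta'\subseteq\Delta$, the field $E'=\mathbb C(t_d:d\in\Delta')$ equals $F$. Take a basis $(e_j)$ of $F$ over $E'$, and write $P=\sum e_jP_j$ and $Q=\sum e_jQ_j$ with $P_j,Q_j\in E'\otimes\mathbb C[Y]$. For $d\in\Delta'$, comparing coefficients gives $P_j(r(d))=t_dQ_j(r(d))$. So $P_jQ-PQ_j$ vanishes on the Zariski dense set $r[\Delta']$, and is therefore zero. For a $j$ with $Q_j\neq 0$ we get $\rho=P_j/Q_j$. Minimality gives $E'=F$.

**Step 3: an addition law for $r$.** Let $I'=(-\delta/2,\delta/2)$ and $d\in I'$. By Step 2 there are $d_1,\dots,d_n\in I'\cap\Delta\cap(\Delta-d)$ and a rational map $\Phi$ with
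$$r=\Phi(t_{d_1},\dots,t_{d_n})\quad\text{a.e. on }I.\tag{1}$$
Substitute $x+d$ for the variable. Since each $t_{d+d_i}$ lies in $F$, we obtain a rational map $R_d$ with $r(x+d)=R_d(r(x))$ a.e. on $I'$.

Now fix one representation (1) and substitute $x+y$. A.e. on $I'\times I'$,
$$t_{d_i}(x+y)=\rho(r(x),r(y+d_i))=\rho\bigl(r(x),R_{d_i}(r(y))\bigr).$$
All denominators involved are nonzero a.e. Hence there is a rational map $m:Y^2\dashrightarrow Y$ with
$$r(x+y)=m(r(x),r(y))\quad\text{a.e. on }I'\times I'.\tag{2}$$

**Step 4: the group.** Near the origin, $(r(x+y),r(w))$ is generic in $Y^2$ and $(r(x),r(y),r(w))$ is generic in $Y^3$. So (2) shows that $m$ is dominant, commutative and associative.

As in Step 1, choose a subinterval of $(-\delta/4,\delta/4)$ on which $b=r(y)$ and $b'=r(-y)$ together generate a field $F'\supseteq\mathbb C(b)$. Let $a=r(x)$ for $|x|<\delta/4$; this is a generic point of $Y$ over $F'$. Put $c=m(a,b)=r(x+y)$. By (2), $a=m(c,b')$, so $F'(a)=F'(c)$. Thus $m(\cdot,b)$ is birational over $F'$. Birationality is unaffected by extension of the base field, so it is birational over $\mathbb C(b)$. With commutativity, this verifies Weil's hypotheses.

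We obtain a connected commutative algebraic group $G$ with $\mathbb C(G)=F$. The map $r$ becomes a generic Borel map $\gamma$ into $G(\mathbb C)$ with $\gamma(x+y)=\gamma(x)+\gamma(y)$ a.e. on $I'\times I'$. By Lemma 2.1, $\gamma$ is a.e. on $I'$ a continuous homomorphism plus a constant, and the equation forces the constant to be zero. So $\gamma(x)=\exp xv$ a.e. on $I'$, for some $v\in\operatorname{Lie}G$. By genericity, $(G,v)$ is a dense pair.

Finally, for $d\in\Delta$ we have $t_d\in\mathbb C(G)$. Hence $t$ agrees a.e. on $d+I'$ with a member of $\mathcal A$. ∎

We treat automorphisms and derivations together. An *operator* on a field $E$ of characteristic zero is either an automorphism of $E$ or a ring homomorphism
$$E\to E[\varepsilon]/(\varepsilon^2),\qquad u\mapsto u+\varepsilon D(u),$$
where $D$ is a derivation of $E$. We use two standard facts.

- **Extension.** If $K\supseteq E$ is algebraically closed, then every automorphism of $E$ extends to an automorphism of $K$, and every derivation $E\to K$ extends to a derivation of $K$.
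- **Amalgamation.** Let $E_1,E_2$ be linearly disjoint over $E_0$. Suppose that operators of the same kind on $E_1$ and $E_2$ agree on $E_0$ and, if they are automorphisms, map $E_0$ onto itself. Then they extend to an operator on $E_1E_2=\operatorname{Frac}(E_1\otimes_{E_0}E_2)$.

**Lemma 2.3.** *Let $\theta:\mathbb C\to\mathbb B$ be an operator, where $\mathbb B$ is $\mathbb C$ or $\mathbb C[\varepsilon]/(\varepsilon^2)$. Then $\theta$ extends to a ring homomorphism $a\mapsto a^\theta$ from $\mathcal A$ to the $\mathbb B$-valued meromorphic functions, with the following properties.*

*(a) In the first case it is an automorphism of $\mathcal A$. In the second, $a^\theta\equiv a\pmod\varepsilon$.*

*(b) Every $a\in\mathcal A$ satisfies an identity*
$$a(x+y)\sum_jb'_j(x)c'_j(y)=\sum_ib_i(x)c_i(y),\tag{3}$$
*with all functions in $\mathcal A$ and the left-hand sum not identically zero, which remains true when $\theta$ is applied to every function.*

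*Proof.* For a dense pair $(G,v)$, let $G^\theta$ be the base change of $G$ along $\theta$. Then $G^\theta(\mathbb B)$ is a commutative complex algebraic group (by Weil restriction in the second case). Its Lie algebra is $\operatorname{Lie}G\otimes_\theta\mathbb B$. Put $v^\theta=v\otimes1$. For $a(z)=f(\exp zv)$, define
$$a^\theta(z)=f^\theta(\exp zv^\theta).$$

This is a meromorphic function. In the first case, $(G^\theta,v^\theta)$ is again a dense pair, because the definition of a dense pair is purely algebraic. In the second case, $\exp zv^\theta$ reduces to $\exp zv$ modulo $\varepsilon$, so $f^\theta$ is regular at the former whenever $f$ is regular at the latter.

Two representations of $a$ pull back to the same rational function on the common cover. Base change preserves this equality, and exponential maps commute with homomorphisms. So $a^\theta$ is well defined. Passing to common covers also shows that $a\mapsto a^\theta$ is a ring homomorphism. In the first case its inverse is induced by $\theta^{-1}$. This proves (a).

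For (b), choose a nonempty affine open $O\subseteq G$ and write $f(g+g')Q(g,g')=P(g,g')$ with $P,Q\in\mathbb C[O]\otimes\mathbb C[O]$ and $Q\ne0$. Evaluate this identity at $(\exp xv,\exp yv)$, and its base change at $(\exp xv^\theta,\exp yv^\theta)$. ∎

For example, an automorphism $\sigma$ sends the function $e^{cz}$ to $e^{\sigma(c)z}$.

## 3. Three Cohen extensions

Let $M$ be a transitive model of ZFC and $J\in M$. A point of $\mathbb R^J$ is *Cohen over $M$* if it is generic for the poset of basic open boxes. We use these standard facts.

- Each complex number in $M[x]$ is the value at $x$ of a Borel function, coded in $M$, of countably many coordinates.
- A Borel statement coded in $M$ holds at $x$ if and only if it holds a.e. on some basic neighborhood of $x$.
- Translation by a point of $M$ preserves Cohen genericity.
- If $(x_1,x_2)$ is Cohen and $x_3=x_1+x_2$, then any two of $x_1,x_2,x_3$ form a Cohen pair. So $M[x_i]\cap M[x_j]=M$ for $i\ne j$.

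Fix such $x_1,x_2,x_3\in\mathbb R^J$, and put $K_i=\mathbb C^{M[x_i]}$.

**Lemma 3.1.** *(a) $K_1$ and $K_2$ are linearly disjoint over $\mathbb C^M$.*

*(b) If $u_i\in\mathbb R^{M[x_i]}$ and $u_1+u_2=u_3$, then $u_i=\varphi(x_i)+b_i$ for $i=1,2,3$. Here $\varphi$ is a finite linear form with coefficients in $\mathbb R^M$, each $b_i\in\mathbb R^M$, and $b_1+b_2=b_3$.*

*Proof.* (a) Suppose $\sum_nf_n(x_1)g_n(x_2)=0$ and $g_1(x_2)\ne0$, with Borel functions from $M$. These statements hold a.e. on a box $U\times U'$ containing $(x_1,x_2)$. In $M$, choose $y\in U'$ with $g_1(y)\ne0$ and $\sum f_n(x)g_n(y)=0$ for almost all $x\in U$. This equation holds at $x_1$, so the $f_n(x_1)$ are dependent over $\mathbb C^M$.

(b) Represent the $u_i$ by Borel functions and apply Lemma 2.1 in $M$. A continuous homomorphism from a countable power of $\mathbb R$ to $\mathbb R$ is a finite linear form. ∎

For the rest of this section the $x_i$ are single reals. The zeros and poles of a nonzero member of $\mathcal A^M$ lie in $M$. So evaluation at $x_i$ is an isomorphism from $\mathcal A^M$ onto a subfield $\mathcal A(x_i)$ of $K_i$.

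**Proposition 3.2.** *$K_3\cap K_1K_2=\mathcal A(x_3)$, and $K_3$ and $K_1K_2$ are linearly disjoint over this field.*

*Proof.* Identity (3) gives $\mathcal A(x_3)\subseteq K_1K_2$. Conversely, an element of the intersection has the form
$$t(x_3)=P(r(x_1),s(x_2))/Q(r(x_1),s(x_2))$$
with all data in $M$. This equation holds, with nonzero denominator, a.e. on a rectangle $I_1\times I_2$ containing $(x_1,x_2)$. Apply Proposition 2.2 in $M$ to every subrectangle. The rational intervals on which $t$ agrees a.e. with a member of $\mathcal A^M$ then have dense union in $I_1+I_2$. The Cohen real $x_3$ lies in one of them, so $t(x_3)\in\mathcal A(x_3)$.

For linear disjointness, it suffices, by considering minimal dependent sets, to prove the following. If $u_1,\dots,u_n\in K_3$ are independent over $K_1K_2$, and $u=\sum c_lu_l\in K_3$ with $c_l\in K_1K_2$, then each $c_l$ lies in $K_3$.

View $M[x_1,x_2]$ as the extension of $M[x_3]$ by the Cohen real $x_1$. The field $K_1$ consists of the values of Borel functions from $M$ at points of $x_1+\mathbb Q$. The field $K_2$ is obtained in the same way from $x_3-(x_1+\mathbb Q)$. The coefficients $c_l$ are unique, so they are definable from the coset $x_1+\mathbb Q$ and parameters in $M[x_3]$.

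Rational translations are automorphisms of Cohen forcing that fix the name for this coset, and any two conditions have compatible translates. So every statement about the coset with parameters in $M[x_3]$ is decided by the trivial condition. Hence $c_l\in M[x_3]$. ∎

**Proposition 3.3.** *Every operator $\theta\in M$ on $\mathbb C^M$ extends to operators $\theta_i\in M[x_i]$ on $K_i$, for $i=1,2,3$, which have a common extension to an operator on $K_1K_2K_3$.*

*Proof.* Put $\theta_i(a(x_i))=a^\theta(x_i)$ for $a\in\mathcal A^M$. Using Lemma 2.3(a), extend this map inside $M[x_i]$ to an operator on $K_i$.

By Lemma 3.1(a), $\theta_1$ and $\theta_2$ amalgamate to an operator $\theta_{12}$ on $K_1K_2$. Apply $\theta_{12}$ to (3) evaluated at $(x_1,x_2)$, and compare with the twisted identity. The image of the left-hand sum is a unit, so $\theta_{12}(a(x_3))=a^\theta(x_3)$.

Thus $\theta_{12}$ and $\theta_3$ agree on $\mathcal A(x_3)$. In the automorphism case they map this field onto itself. By Proposition 3.2 they amalgamate. ∎

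## 4. The forcing framework

Let $\lambda=(\kappa^+)^L$. Let $\mathbb P$ be the forcing that adds a Cohen point of $\mathbb R^\lambda$, and let $V$ be a $\mathbb P$-extension of $L$. The set $H(\lambda)$ is always computed in $V$.

A *base* is a model $M=L[A]$, with $A\subseteq\kappa$, such that $|\mathbb R^M|=\kappa$ and $V=M[g]$ for some $g\in\mathbb R^\lambda$ Cohen over $M$. The first $\kappa$ Cohen reals over $L$ generate a base. If $M$ and $g$ are as above, then $M[g{\restriction}\alpha]$ is a base for every $\alpha<\lambda$. By the countable chain condition, each element of $H(\lambda)$ lies in one of these models. By homogeneity, a statement with parameters in a base $M$ holds in $V$ if and only if $\mathbb P$ forces it over $M$.

Let $M$ be a base and let $J\in M$ have size at most $\kappa$. A pair $(x,y)\in\mathbb R^J\times\mathbb R^J$ is *good* if it is Cohen over $M$ and $M[x,y]$ is a base. In that case $M[x]$, $M[y]$ and $M[x+y]$ are also bases. Coordinates of $g$ provide good pairs. Their translates by points of $M$ are good, so good pairs meet every box.

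Let $N$ be the class of sets that are hereditarily definable in $V$ from ordinals and subsets of $\kappa$. It is a model of ZF containing $H(\lambda)$ and all bases. A $\kappa$-sequence of subsets of $\kappa$ is coded by one such subset, and every $\kappa$-sequence of ordinals lies in a base. Hence $N$ is closed under $\kappa$-sequences in $V$.

We consider ordinal definable posets $\mathcal Q\subseteq H(\lambda)$. For each base $M$, certain conditions in $M$ will be called *$M$-complete*, and the following will hold.

- **(Q1)** Descending sequences of length at most $\kappa$ have lower bounds.
- **(Q2)** For all $q\in\mathcal Q$ and $a\in H(\lambda)$, there are a base $M\ni a$ and an $M$-complete $p\le q$.
- **(Q3)** If $p$ is $M$-complete, $(x,y)$ is good over $M$, and $q\in M[x]$ and $q'\in M[y]$ extend $p$, then $q$ and $q'$ are compatible.

Let $\Gamma\subseteq\mathcal Q$ be generic over $V$, and put $W=N[\Gamma]$. By (Q1), $V[\Gamma]$ has no new $\kappa$-sequences of elements of $V$, and in particular no new reals. A $\kappa$-sequence of elements of $W$ in $V[\Gamma]$ is given by a $\kappa$-sequence of names from $N$. That sequence lies in $V$, and hence in $N$. So $W$ is closed under $\kappa$-sequences in $V[\Gamma]$, and
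$$W\models\mathsf{ZF}+\mathsf{DC}_\kappa.$$

Below, $\Vdash$ refers to $\mathcal Q$ over $N$. A name in $N$ is *over $M$* if it is definable in $V$ from elements of $M$. By (Q2), for each name, densely many conditions are $M$-complete for some base $M$ that the name is over.

**Lemma 4.1.** *Suppose $p$ is $M$-complete, $\tau$ is a name over $M$, and $p$ forces $\tau\in H(\lambda)^V$. Then $p\Vdash\tau=\check a$ for some $a\in M$.*

*Proof.* Call $(q,a)$ a *witness* if $q\le p$ and $q\Vdash\tau=\check a$. Witnesses exist and belong to $H(\lambda)$. Write $V=M[g]$. By homogeneity and the maximum principle, $M$ contains a $\mathbb P$-name that the trivial condition forces to be a witness. Coding the witness by a subset of $\kappa$, we may assume that this name uses only coordinates below some $\alpha<\lambda$.

Let $(q_1,a_1)$ and $(q_2,a_2)$ be any witnesses. Increase $\alpha$ so that both lie in $M[x]$, where $x=g{\restriction}\alpha$. Put $y=(g(\alpha+\xi))_{\xi<\alpha}$. Permuting the coordinates in the name gives a witness $(q',a')\in M[y]$. By (Q3), $q'$ is compatible with each $q_i$. Therefore
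$$a_1=a'=a_2\in M[x]\cap M[y]=M.$$
So all witnesses have the same value, and $p$ forces $\tau$ to equal it. ∎

Apply the lemma to each value of a function from an ordinal into $\mathbb C$. It shows that every subset of $\mathbb C$ that is well-orderable in $W$ is contained in a base. Such a set therefore has size at most $\kappa$ and belongs to $H(\lambda)$.

## 5. Proof of Theorem A

Let $S=\bigoplus_{r\in\mathbb R}\mathbb R$, with elements coded as finite partial functions. An *approximation* is a quadruple $(\sigma,D,j,\pi)$ of maps with domains of size at most $\kappa$, where:

- $\sigma$ is an automorphism of a subfield of $\mathbb C$;
- $D$ is a derivation of a subfield of $\mathbb C$;
- $j$ is a linear bijection from a subspace of $\mathbb R$ onto a subspace of $S$;
- $\pi$ is a linear idempotent on a subspace of $\mathbb R$.

One approximation *extends* another if each of the four maps is extended and the range of $\pi$ is unchanged. An approximation is *$M$-total* if it lies in $M$, the maps $\sigma$ and $D$ have domain $\mathbb C^M$, $j$ maps $\mathbb R^M$ onto $S^M$, and $\pi$ has domain $\mathbb R^M$.

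A condition of $\mathcal Q$ is a function from a set of at most $\kappa$ reals, called *indices*, to approximations. A stronger condition has at least the same indices and extends each value. A condition is *$M$-complete* if it lies in $M$, has domain $\mathbb R^M$, and has $M$-total values.

**Verification of (Q1)–(Q3).** For (Q1), take unions.

For (Q2), take a base $M_0$ containing $q$ and $a$, and a base $M=M_0[c]$ with $c$ a Cohen real over $M_0$. Work in $M$. Give each missing index a trivial approximation. Extend each $\sigma$ and $D$ to $\mathbb C^M$, and extend each $\pi$ by zero on a complement of its domain. The subspaces $c\,\mathbb R^{M_0}$ and $c\,S^{M_0}$ show that the domain and range of each $j$ both have codimension $\kappa$. So $j$ extends to a bijection $\mathbb R^M\to S^M$.

For (Q3), the indices common to $q$ and $q'$ lie in $M$. At such an index the operators amalgamate by Lemma 3.1(a). The domains of the linear maps meet in $\mathbb R^M$, where the maps agree, so these amalgamate too. The amalgamated $j$ is injective because the two ranges meet in $S^M$.

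**Items 1–4.** At each index, the generic filter gives an automorphism of $\mathbb C$, a derivation of $\mathbb C$, an isomorphism $\mathbb R\to S$, and a projection of $\mathbb R$. This proves item 3.

Every condition has unused indices. So, by density, every approximation is extended at some index. The identity on a subspace of size at most $\kappa$ can serve as $\pi$, which proves item 4.

An isomorphism between subfields of size at most $\kappa$ extends in $V$ to an automorphism of $\mathbb C$, because $\mathbb C$ has transcendence degree $\lambda$ over both subfields. Closing off, it extends to an automorphism of a subfield of size at most $\kappa$. This proves item 1, and the same closing-off argument gives item 2. A derivation of $\mathbb C$ taking the value 1 at a transcendental real yields a nonzero derivation of $\mathbb R$ by restricting and taking real parts.

**Lemma 5.1.** *Let $p$ be $M$-complete, let $(x_1,x_2)$ be a good pair of reals, and let $x_3=x_1+x_2$. There are $M[x_i]$-complete conditions $p_i\le p$, for $i=1,2,3$, with a common lower bound.*

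*Proof.* We build $p_i$ in $M[x_i]$. An index outside $M$ belongs to at most one of the three models, so it may be given any $M[x_i]$-total value.

Consider an index in $M$, with value $(\sigma,D,j,\pi)$ in $p$. Extend $\sigma$ and $D$ as in the proof of Proposition 3.3. For $a,b\in\mathbb R^M$ put
$$j_i(ax_i+b)=x_i\,j(a)+j(b),\qquad\pi_i(ax_i+b)=\pi(b).$$
Then $j_i$ is a bijection from $x_i\mathbb R^M\oplus\mathbb R^M$ onto $x_iS^M\oplus S^M$. The subspaces $x_i^2\mathbb R^M$ and $x_i^2S^M$ show that both have codimension $\kappa$ in $M[x_i]$. Extend $j_i$ and $\pi_i$ to obtain an $M[x_i]$-total approximation.

The three automorphisms have a common extension, as do the three derivations. Three linear maps have a common linear extension if they preserve every relation $u_1+u_2=u_3$ between elements of their respective domains. By Lemma 3.1(b), such a relation has $u_i=ax_i+b_i$ with $a,b_i\in\mathbb R^M$ and $b_1+b_2=b_3$. The displayed formulas preserve it.

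It remains to check that the amalgamated $j$ is injective. Suppose $s_1+s_2=s_3$ with $s_i\in S^{M[x_i]}$. A real outside $M$ lies in at most one of the three supports, and therefore in none. Applying Lemma 3.1(b) at each coordinate gives $s_i=x_is+s_i'$ with $s,s_i'\in S^M$ and $s_1'+s_2'=s_3'$. So the maps $j_i^{-1}$ also amalgamate, and they give the inverse. ∎

**Lemma 5.2.** *In $W$ there is no function $s$ from $\mathbb R$ to the finite subsets of $H(\lambda)$ such that $s(x+y)\subseteq s(x)\cup s(y)$ for all $x,y$, and every fiber of $s$ has size at most $\kappa$.*

*Proof.* Suppose an $M$-complete $p$ forces that $\dot s$ is such a function, with $\dot s$ over $M$. Take $x_i$ and $p_i$ as in Lemma 5.1, with common lower bound $q$. By Lemma 4.1, $p_i$ forces $\dot s(x_i)=s_i$ for some $s_i\in M[x_i]$.

The condition $q$ shows that $s_3\subseteq s_1\cup s_2$. So every element of $s_3$ lies in two of the three models, and hence in $M$. As $s_3$ is finite, $s_3\in M$.

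By Lemma 4.1 again, $p$ forces the fiber of $\dot s$ over $s_3$ to equal some $Z\in M$. But $q$ forces $x_3\in Z$, while $x_3\notin M$. ∎

**Items 5–7.** A failure of any of these items gives a function forbidden by Lemma 5.2.

- For item 5, identify the basis with a set of reals. Let $s(x)$ be the set of basis vectors in the expansion of the image of $x$. The fibers are countable.
- For item 6, the summands belong to $H(\lambda)$. Let $s(x)$ be the set of summands in which $x$ has a nonzero component. The fibers have size at most $\kappa$.
- For item 7, let $s(x)$ be the least finite subset of the transcendence basis over which $x$ is algebraic. The fibers are countable.

This proves Theorem A. ∎

**Remark 5.3.** Item 4 cannot be extended to $\sigma$-compact subspaces: if they all have complements, then a Hamel basis exists. This is an instance of the Eilenberg swindle.

Inside a linearly independent Cantor set of reals, take a $\sigma$-compact set $P$ with a continuous surjection onto $\mathbb R$. Both $F=\operatorname{span}P$ and the kernel $Z$ of the induced linear map $F\to\mathbb R$ are $\sigma$-compact. Complements give $F\cong\mathbb R\oplus Z$ and $\mathbb R\cong F\oplus Y$ for some $Y$. Since $F\cong\bigoplus_\omega F$, the first isomorphism gives $F\cong\mathbb R\oplus F$ and the second gives $\mathbb R\cong\mathbb R\oplus F$. So $\mathbb R\cong F$.

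## 6. Proofs of Theorem B and Corollary C

A condition is now a subspace of $\mathbb R$ of size at most $\kappa$, equipped with a $\Lambda$-module structure. Put $q\le p$ if $p$ is a submodule of $q$. A condition is *$M$-complete* if it lies in $M$ and its underlying space is $\mathbb R^M$.

Unions give (Q1). For (Q2), add a Cohen real as in Section 5 to make the codimension $\kappa$, and put a free $\Lambda$-module structure on a complement. For (Q3), the two modules intersect in the common submodule $p$, so their sum carries the pushout structure.

Let $W_\Lambda$ be the resulting model. In it $\mathbb R$ is a $\Lambda$-module, so there is a ring homomorphism
$$\mathbb R*\Lambda\to\operatorname{End}(\mathbb R,+).\tag{4}$$
For a base $M$ put $A_M=\mathbb R^M*\Lambda$. The ring $\mathbb R*\Lambda$ is the direct limit of the rings $A_M$.

### Standard conditions

Let $p$ be $M$-complete, and put $k=\mathbb R^M$. The condition $p$ makes $k$ an $A_M$-module; in particular $A_M\ne0$. In $M$, choose a basis $(w_i)_{i\in J}$ of $A_M$ as a left $k$-vector space, with $w_0=1$. Then $|J|\le\kappa$.

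Let $x\in\mathbb R^J$ be Cohen over $M$, with $M[x]$ a base. Let $e_x:A_M\to\mathbb R$ be the $k$-linear map with $e_x(w_i)=x(i)$. Call a condition *standard for $x$* if it is $M[x]$-complete, extends $p$, and makes $e_x$ a $\Lambda$-linear map. In that case $e_x$ is $A_M$-linear.

Standard conditions exist. The $x(i)$ are algebraically independent over $k$, so $e_x$ is injective and its image meets $k$ trivially. Transfer the module structure of $A_M$ to this image. The subspace $x(0)^2k$ shows that $k\oplus e_x[A_M]$ has codimension $\kappa$ in $\mathbb R^{M[x]}$. Put a free module structure on a complement.

**Lemma 6.1.** *If $(x_1,x_2)$ is good and $x_3=x_1+x_2$, then any three conditions standard for $x_1,x_2,x_3$ respectively have a common lower bound.*

*Proof.* By Lemma 3.1(b), every relation $u_1+u_2=u_3$ between the three underlying spaces has the form $u_i=e_{x_i}(a)+b_i$, with $a\in A_M$, $b_i\in k$ and $b_1+b_2=b_3$. For $\ell\in\Lambda$, the $i$th condition gives $\ell\cdot u_i=e_{x_i}(\ell a)+\ell\cdot b_i$. These elements satisfy the same relation. So the three actions define a module structure on the sum of the spaces. ∎

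**Lemma 6.2.** *Suppose $p$ is $M$-complete and forces that $\dot T$ is an additive function $\mathbb R\to\mathbb R$, where $\dot T$ is over $M$. Then there is $a\in A_M$ such that $p\Vdash\dot T(c)=a\cdot c$ for all $c\in\mathbb R^M$.*

*Proof.* Fix in $M$ a Cohen name for a module structure built as above, and write $p_x$ for its value at $x$. Whenever $M[x]$ is a base, Lemma 4.1 gives $u_x\in M[x]$ with $p_x\Vdash\dot T(x(0))=u_x$.

The real $u_x$ is defined in $M[x]$ uniformly from $x$ and parameters in $M$. Namely, it is the unique $u$ such that $\mathbb P$ forces "$p_x\Vdash\dot T(x(0))=u$", with $\dot T$ replaced by its definition. So there is one Borel function $f$ in $M$, of countably many coordinates, with $u_x=f(x)$ for all such $x$.

By Lemma 6.1, $f(x)+f(y)=f(x+y)$ for every good pair. Good pairs meet every box, so this equation holds a.e. By Lemma 2.1, $f$ is a.e. a finite linear form, the constant term being zero. Thus there is $a\in A_M$ with $f(x)=e_x(a)$ for every Cohen $x$.

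If $(x,y)$ is good, then *every* condition $q$ standard for $x$ forces $\dot T(x(0))=e_x(a)$. Indeed, $q$ decides this value by Lemma 4.1, and it has a common lower bound with $p_y$ and $p_{x+y}$. So the value is $f(x+y)-f(y)=e_x(a)$.

Now fix a good pair $(x,y)$ and $c\in k$. Put $x'(i)=x(i)+w_i\cdot c$. This is a translation by a point of $M$, so $(x',y)$ is good and $M[x']=M[x]$. Also
$$e_{x'}(b)=e_x(b)+b\cdot c\qquad(b\in A_M).$$
Hence $p_x$ is standard for $x'$ as well. Since $x'(0)-x(0)=c$, it forces
$$\dot T(c)=e_{x'}(a)-e_x(a)=a\cdot c.$$
By Lemma 4.1, $p$ already decides $\dot T(c)$, so $p$ forces this too. ∎

### The map (4) is onto

Suppose $p_0$ forces that $\dot T$ is an additive function outside the image of (4). Choose a base $M_0\ni p_0$ that $\dot T$ is over. Write $V=M_0[g]$ and $M_\alpha=M_0[g{\restriction}\alpha]$.

Since $|A_{M_\alpha}|=\kappa$, (Q1) and (Q2) give the following. For every $q\le p_0$ and $\alpha<\lambda$, there is $q'\le q$ such that:

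- the underlying space of $q'$ contains $\mathbb R^{M_\alpha}$;
- for each $a\in A_{M_\alpha}$, it contains a real $c$ with $q'\Vdash\dot T(c)\ne a\cdot c$.

By homogeneity, $\mathbb P$ forces over $M_0$ that $p_0$ and $\dot T$ have the assumed property. It therefore forces this consequence as well.

Work in $M_0$, using the maximum principle and the countable chain condition. Construct increasing ordinals $\alpha_\xi<\lambda$ and $\mathbb P$-names $\dot q_\xi$, for $\xi<\omega_1$, as follows. The name $\dot q_\xi$ uses only coordinates below $\alpha_\xi$. It is forced that $\dot q_0=p_0$, that unions are taken at limit stages, and that $\dot q_{\xi+1}$ is related to $(\dot q_\xi,\alpha_\xi)$ as $q'$ is to $(q,\alpha)$ above.

Let $\alpha=\sup_\xi\alpha_\xi<\lambda$, and let $p$ be the union of the conditions $q_\xi$. The sequence of names is in $M_0$, so $p\in M_\alpha$. As $\alpha$ has uncountable cofinality, every real of $M_\alpha$ lies in some $M_{\alpha_\xi}$. Hence $p$ is $M_\alpha$-complete.

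Lemma 6.2 gives $a\in A_{M_\alpha}$ such that $p$ forces $\dot T$ to agree with $a$ on $\mathbb R^{M_\alpha}$. But $a$ comes from some $A_{M_{\alpha_\xi}}$. This contradicts the choice of $q_{\xi+1}$.

### The remaining assertions of Theorem B

Let $a\in\mathbb R*\Lambda$ be nonzero. Densely many conditions $p$ are $M$-complete for a base $M$ such that $a$ comes from some $a_0\in A_M$. Fix such $p$, $M$ and $a_0$.

A condition standard for $x$ extends $p$ and forces
$$a\cdot x(0)=e_x(a_0)\notin M.$$
Thus $a$ acts nontrivially, and (4) is injective. If the range of $a$ were well-orderable, we could choose $p$ to force this. By Lemma 4.1, $p$ would force the range to belong to $M$, contradicting the same formula.

Finally, suppose $a$ has no left inverse. Then $U=A_M/A_Ma_0$ is a nonzero $A_M$-module of size at most $\kappa$. In $V$, embed $U$ into $\mathbb R$ linearly over $k=\mathbb R^M$, with image meeting $k$ trivially. The module $k\oplus U$ is then a condition extending $p$. In it, the image of $1+A_Ma_0$ is a nonzero real annihilated by $a$. By density, $a$ is not injective. This proves Theorem B. ∎

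### Proof of Corollary C

**Part 1.** Grade $A=\mathbb R*\mathbb Q[t]$ by degree in $t$. Its degree $n$ part is the $n$th tensor power, over $\mathbb R$, of the bimodule $\mathbb Rt\mathbb R\cong\mathbb R\otimes_{\mathbb Q}\mathbb R$. A tensor product of two nonzero vectors over a field is nonzero. (We may check this in $V$, which has the same ring $A$.) So degrees add, $A$ is a domain, and its left invertible elements are the nonzero reals.

The continuous endomorphisms of $\mathbb R$ are the multiplications by reals, so $t$ is discontinuous. By Theorem B, every injective endomorphism is continuous. Since $A$ has no idempotents other than 0 and 1, $\mathbb R$ has no nontrivial direct sum decomposition.

Let $\chi:A\to\mathbb R$ be the homomorphism fixing $\mathbb R$ and sending $t$ to 0. Applied entrywise, it maps $\operatorname{End}(\mathbb C,+)=M_2(A)$ to $M_2(\mathbb R)$, and it fixes each multiplication map $m_c$ for $c\in\mathbb C$.

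If $\sigma$ is a field automorphism of $\mathbb C$, then $\sigma m_c=m_{\sigma(c)}\sigma$. Hence
$$\chi(\sigma)\,m_c\,\chi(\sigma)^{-1}=m_{\sigma(c)}.$$
For real $c$ the matrix $m_c$ is central in $M_2(\mathbb R)$, so $\sigma(c)=c$. Thus $\sigma$ is the identity or complex conjugation.

A derivation $D$ of $\mathbb R$ satisfies $Dc-cD=D(c)$ in $A$ for every real $c$. Applying $\chi$ gives $D(c)=0$.

**Part 2.** A function $h$ of type (iii) or (v) gives a nonzero endomorphism with countable range, namely $h$ or $h-1$. So these two types occur in no $W_\Lambda$. Functions of the other three types are injective. By Part 1, none of the five types occurs in $W_{\mathbb Q[t]}$.

Next let $\Lambda=\mathbb Q(i)$. The element $i$ acts as a bijection with square $-1$, so it is discontinuous and has type (ii). By Cohn's theorem [C], a free product of skew fields over a common subfield has no zero divisors. In a domain, left invertible elements are invertible, and the only solutions of $h^2=1$ are $\pm1$. So types (i) and (iv) do not occur in $W_{\mathbb Q(i)}$.

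Finally let $\Lambda=\mathbb Q\langle s,t\rangle/(st-1)$, in which $ts$ is an idempotent different from 0 and 1. By density $\mathbb R$ contains a nonzero free $\Lambda$-module, so $\Lambda$ acts faithfully. Then $t$ has type (i), and $1-2ts$ has types (ii) and (iv). As shown above, types (iii) and (v) do not occur. ∎
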